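\documentclass[onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A sum rule for rapid-cycle Thouless pumping in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tight-binding insulators admit finely tuned cycles of finite duration which pump an integer charge and leave no excitations behind. For one such cycle, the longer-range hopping of a real optical lattice was found to spoil the quantization, which raises the question whether a better cycle could avoid this. In this paper, we answer the question for the full continuum Hamiltonian and for arbitrary cycles. It is proved that a cycle which leaves no excitations pumps exactly the charge that the applied uniform force would carry in a gas of free atoms. This sum rule holds for any number of filled bands, and for interacting atoms on a ring with twisted boundary conditions. Consequently, no modulation of the lattice potential alone is an ideal pump at any finite period, whereas a known compensating force attains the sum rule at every period. Lastly, for the lowest band, it is shown that pumping without a force excites a fraction of the atoms of at least $\exp\{-C[B(1+T)]^{20}\}$, where $B$ bounds the potential and $T$ is the period.
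\end{abstract}

\maketitle

\section{Introduction}
Thouless pumping is one of the simplest settings in which topology fixes a transport coefficient. When a one-dimensional insulator is taken slowly around a closed loop of gapped Hamiltonians, the transported charge is a Chern number \cite{Thouless1983}, and this remains true with interactions and disorder \cite{Niu1984}. The effect has been observed with ultracold bosons and fermions in optical superlattices \cite{Lohse2016,Nakajima2016}.

At finite frequency, a generic cycle creates excitations and the quantization is lost \cite{Shih1994,Privitera2018}. Special cycles can do better. Malikis and Cheianov \cite{Malikis2022} constructed rapid cycles of the Rice-Mele model \cite{Rice1982} which return the system exactly to its ground state and pump an integer charge. Further exact cycles have been obtained from counterdiabatic driving \cite{Liu2024,Chiel2024}, and approximate ones from discrete jumps of the Hamiltonian \cite{Yu2026} and from variational driving of interacting chains \cite{Chansky2026}. All of these are formulated in tight-binding models. Schouten and Cheianov \cite{Schouten2021} examined how a cycle of Ref.~\cite{Malikis2022} would perform in an optical lattice. They found corrections to the pumped charge of first order in the next-to-nearest-neighbour hopping and of second order in the curvature of the trap, and a first order correction to the shift of the center of mass. The implementation on the actual lattice potential was left open. Since these results concern one protocol, they do not tell whether the corrections can be removed by tuning the lasers differently.

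In this paper, we settle this for a homogeneous lattice, keeping all bands and allowing any time dependence of finitely many lattice harmonics. We derive a sum rule, Eq.~(\ref{eq:sumrule}), which every excitation-free cycle obeys and which forbids ideal pumping without a uniform force. We then give a lower bound, Eq.~(\ref{eq:floor}), on the density of excitations left by any pump without such a force. The derivations use complex quasimomenta \cite{Kohn1959,Thomas1973} and the logarithmic convexity method of Agmon and Nirenberg \cite{Agmon1967}, in a form close to that used for uniqueness problems of the Schr\"odinger equation \cite{Escauriaza2008}. Analyticity in a continuous parameter has also been used to obstruct the exact control of spin ensembles \cite{Beauchard2010}. Lastly, we recall the compensating force of Refs.~\cite{Masuda2010,Torrontegui2011}, which attains the sum rule and also handles the trap. That such a force is sufficient was known; the new statement is that it is necessary.

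\section{Rapid cycles in the continuum}
\label{sec:model}
We first fix the model. Consider $N$ atoms of mass $m$ on a ring of circumference $L$, in units where $\hbar=2m=1$ and $L=2\pi$. The atoms may be bosons or fermions, and may have spin and transverse coordinates. Let $D$ be their total momentum along the ring, which has integer eigenvalues. Let $K$ be the sum of the kinetic energy, a translation invariant interaction potential and the transverse confinement. We assume that $K$ is self-adjoint with compact resolvent, that it commutes with $D$, and that
\begin{equation}
    K\geq D^2/N-C_K
    \label{eq:K}
\end{equation}
for some constant $C_K$. Since $D^2/N$ is the kinetic energy of the center of mass, Eq.~(\ref{eq:K}) holds whenever the interaction and the confinement are bounded from below.

The atoms are driven during $0\leq t\leq T$ by a real lattice potential
\begin{equation}
    V(x,t)=\sum_{|n|\leq M}v_n(t)e^{inx},\qquad N\sum_{n}|v_n(t)|\leq B,
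    \label{eq:potential}
\end{equation}
and by a uniform force $F(t)$. Here $M$ and $B$ are arbitrary finite numbers and the $v_n$ only need to be measurable, so sudden jumps are allowed. The superlattice of Ref.~\cite{Schouten2021}, with any time dependence of its depths and phases, is of this form. Writing $V(t)=\sum_jV(x_j,t)$ and $a(t)=\int_0^tF\,dt'$, the Hamiltonian with boundary twist $k$ is
\begin{equation}
    H(k,t)=K+2[k+a(t)]D+N[k+a(t)]^2+V(t).
    \label{eq:H}
\end{equation}
We take $a$ bounded with $a(T)=0$. Before and after the cycle, the Hamiltonian is $H_0(k)=K+2kD+Nk^2+V_0$, where the static potential $V_0$ also satisfies Eq.~(\ref{eq:potential}). Its ground state $\varphi_0(k)$ is assumed to be non-degenerate for all real $k$. The ground state energy $E_0(k)$ has period $1$.

This model covers two situations. For non-interacting fermions in an infinite lattice, the ring is one unit cell, $k$ is the quasimomentum and $N$ is the number of filled bands. For interacting atoms, the ring contains any number of cells and $k$ is the twist of Niu and Thouless \cite{Niu1984}. In both cases the current is $\partial_kH/2\pi$. If $U(k,t)$ is the evolution operator and $U(k)=U(k,T)$, the pumped charge is
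\begin{equation}
    \Delta Q=\int_0^1\frac{dk}{2\pi}\int_0^Tdt\,\langle U(k,t)\varphi_0|\partial_kH|U(k,t)\varphi_0\rangle
    =i\int_0^1\frac{dk}{2\pi}\,\langle\varphi_0|U^\dagger\partial_kU|\varphi_0\rangle .
    \label{eq:charge}
\end{equation}
We call a cycle \emph{excitation-free} if
\begin{equation}
    U(k)\varphi_0(k)=w(k)\varphi_0(k)
    \label{eq:ideal}
\end{equation}
for all real $k$. In that case $\Delta Q$ is minus the winding number of the phase factor $w$ \cite{Kitagawa2010}. An \emph{ideal pump}, in the sense of Ref.~\cite{Malikis2022}, is an excitation-free cycle with $\Delta Q\neq0$. We will compare $\Delta Q$ with the distance
\begin{equation}
    X(t)=2\int_0^ta(t')\,dt'=\frac1m\int_0^tdt'\int_0^{t'}dt''\,F(t'')
    \label{eq:X}
\end{equation}
over which the force would move a free classical atom that starts at rest.

\section{Evolution at complex quasimomentum}
\label{sec:convexity}
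Let $k=\kappa+i\eta$ with $\eta\geq0$, and let $\varphi$ be any normalized eigenvector of $H_0(k)$, with eigenvalue $E$. The evolution is no longer unitary, but $U(k,t)\varphi$ is still well defined, as shown in Appendix~\ref{app:continuation}. The function
\begin{equation}
    \Phi(t)=e^{iEt+iNkX(t)}\,U(k,t)\varphi
    \label{eq:Phi}
\end{equation}
solves $\cL\Phi=0$, where
\begin{equation}
    \cL=i\partial_t-H(k,t)+2Nka(t)+E .
    \label{eq:L}
\end{equation}
We will show that a solution which starts and ends along $\varphi$ cannot change its norm by much, however large $k$ and $E$ are. For later use we allow a residual $f=\cL\Phi$. By a \emph{trajectory} we mean a function $\Phi(t)$ such that $e^{iKt}\Phi(t)$ is absolutely continuous with square integrable derivative, and $D\Phi(t)$ is square integrable. Since $K$ commutes with $D$, it drops out of the derivatives below, which are therefore valid for every trajectory.

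Let $\langle\cdot\rangle$ be the normalized expectation value in $\Phi(t)$ and let $\sigma^2$ be the variance of $D$. Define
\begin{equation}
    y(t)=2\eta\langle D+N\kappa\rangle-\im E,\qquad g(t)=\|f(t)\|/\|\Phi(t)\| .
\end{equation}
Note that $y=\im\langle H_0(k)-E\rangle$, so $y$ vanishes whenever $\Phi(t)$ is a multiple of $\varphi$. The equation $\cL\Phi=f$ gives
\begin{equation}
    \Big|\frac{d}{dt}\ln\|\Phi\|-y\Big|\leq g,\qquad
    \dot y=8\eta^2\sigma^2+2i\eta\langle[V,D]\rangle+4\eta\,\frac{\im\langle(D-\langle D\rangle)\Phi|f\rangle}{\|\Phi\|^2}.
    \label{eq:ehrenfest}
\end{equation}
The last term is at most $4\eta\sigma g$ in modulus. The commutator obeys $|\langle[V,D]\rangle|\leq MB$ by Eq.~(\ref{eq:potential}). It also obeys $|\langle[V,D]\rangle|\leq2B\sigma$, because $D$ can be replaced by $D-\langle D\rangle$. Using $4\eta^2\sigma^2-4\eta\sigma g\geq-g^2$ and $4\eta^2\sigma^2-4\eta\sigma B\geq-B^2$, we get
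\begin{equation}
    \dot y\geq-\gamma(\eta)-g^2,\qquad \gamma(\eta):=\min\{B^2,\,2MB\eta\}.
    \label{eq:convex}
\end{equation}

Now suppose that, for some $0\leq\vartheta<1$,
\begin{equation}
    \Big(\int_0^T\|f\|^2dt\Big)^{1/2}\leq\vartheta\mu_0,\qquad \mu_0:=\frac{e^{-B^2T^2/2-1}}{1+T}.
    \label{eq:residual}
\end{equation}
On any interval where $\|\Phi\|\geq e^{-B^2T^2/2-1}$, this implies $T\int g^2+\int g\leq\vartheta$. If $\Phi(0)=\varphi$, we can integrate Eq.~(\ref{eq:convex}) twice, starting from $y(0)=0$, to obtain
\begin{equation}
    \ln\|\Phi(t)\|\geq-\tfrac12\gamma(\eta)T^2-\vartheta .
    \label{eq:lowernorm}
\end{equation}
The norm therefore never reaches $e^{-B^2T^2/2-1}$, and Eq.~(\ref{eq:lowernorm}) holds on all of $[0,T]$. The same bound follows from $\Phi(T)=\varphi$ by integrating backwards. Finally, let $\Phi(0)=\varphi$ and $\Phi(T)=\beta\varphi$. Then $\beta\neq0$ and $y(T)=0$, so that $y(t)\leq\gamma(\eta)(T-t)+\int g^2$. This bounds $\ln\|\Phi(T)\|$ from above, and hence
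\begin{equation}
    \big|\ln|\beta|\big|\leq\tfrac12\gamma(\eta)T^2+\vartheta .
    \label{eq:beta}
\end{equation}
For exact solutions $\vartheta=0$. The right hand side is then bounded uniformly in $k$ and $E$, and it vanishes at $\eta=0$.

\section{Sum rule for the pumped charge}
\label{sec:sumrule}
The main result of this paper is the following. \emph{If Eq.~(\ref{eq:ideal}) holds for all $k$ in some real interval, then it holds for all real $k$, with}
\begin{equation}
    w(k)=e^{i\alpha}\,e^{-iE_0(k)T}\,e^{-iNkX(T)}
    \label{eq:rigidity}
\end{equation}
\emph{and a constant phase $\alpha$. In particular, every excitation-free cycle satisfies}
\begin{equation}
    \Delta Q=\frac NL\,X(T)=\frac{N}{mL}\int_0^Tdt\int_0^tdt'\,F(t').
    \label{eq:sumrule}
\end{equation}

To derive this, we continue $E_0(k)$ to its Riemann surface $\cC$, which is described in Appendix~\ref{app:continuation}. This surface is connected, $k$ and $E$ are holomorphic functions on it, and every closed subset on which both are bounded is compact. Outside a discrete set, $E$ is a simple eigenvalue of $H_0(k)$, and its eigenvector $\varphi$ can locally be chosen such that $\varphi$ and $U(k)\varphi$ are holomorphic. The exterior product $U(k)\varphi\wedge\varphi$ vanishes on an interval, so it vanishes identically. Hence $U(k)\varphi=w\varphi$ with $w$ holomorphic outside the discrete set. Put
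\begin{equation}
    \beta=w\,e^{iET+iNkX(T)},\qquad h=\ln|\beta| .
\end{equation}
Eq.~(\ref{eq:beta}), applied to the trajectory (\ref{eq:Phi}), gives $|h|\leq\gamma(\eta)T^2/2$ wherever $\eta\geq0$. The isolated singularities with $\eta>0$ are therefore removable. Thus $h$ is a bounded harmonic function on the part $\eta>0$ of $\cC$, and it tends to zero uniformly as $\eta\to0$.

Since $\cC$ is not compact, the maximum principle needs a barrier. The real and imaginary parts of $E=\langle\varphi|H_0(k)|\varphi\rangle$, together with Eq.~(\ref{eq:K}), give
\begin{equation}
    \langle(D+N\kappa)^2\rangle\leq N\big(\re E+N\eta^2+C_K+B\big),\qquad \im E=2\eta\langle D+N\kappa\rangle .
    \label{eq:range}
\end{equation}
Fix $Y>0$ and consider the harmonic function
\begin{equation}
    u=\big(\re E+NY^2+C_K+B\big)+\big(\re k^2+Y^2\big).
\end{equation}
Both brackets are non-negative for $0\leq\eta\leq Y$. In this region a bound on $u$ therefore bounds $\kappa$ and $\re E$, and then also $\im E$ by Eq.~(\ref{eq:range}). So the sublevel sets of $u$ in this region are compact. For any $\lambda>0$, the harmonic functions
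\begin{equation}
    \pm h-\frac{B^2T^2}{2}\,\frac{\eta}{Y}-\lambda u
\end{equation}
are thus non-positive at $\eta=0$, at $\eta=Y$ and outside a compact set. By the maximum principle they are non-positive for all $0<\eta<Y$. Letting first $\lambda\to0$ and then $Y\to\infty$ gives $h=0$. Hence $\beta$ is a constant of modulus one, which is Eq.~(\ref{eq:rigidity}). The integrand of Eq.~(\ref{eq:charge}) is then $iw^*\partial_kw=T\partial_kE_0+NX(T)$, and the periodicity of $E_0$ gives Eq.~(\ref{eq:sumrule}).

The right hand side of the sum rule contains neither the lattice potential nor the interaction. For $F=0$, it shows that \emph{no cycle of the lattice potential is an ideal pump at any finite period}. Changing the laser ramps or adding harmonics can therefore reduce the imperfections of a rapid pump, but cannot eliminate them. The mean value $\Delta Q$ may still pass through a non-zero integer as the parameters of the cycle are varied, but the system is then left with excitations. Sliding or shaking the lattice does not help either, since in the laboratory frame this is just another choice of $V(x,t)$.

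The complex hopping amplitudes of Ref.~\cite{Malikis2022} correspond to a pulse of uniform force. The sum rule shows that in the continuum some pulse is indispensable. It also fixes the double integral of the pulse in terms of the bare mass, a quantity which does not appear in the Rice-Mele model. Moreover, Eq.~(\ref{eq:rigidity}) leaves no freedom in the dynamical phase. During an excitation-free cycle, a wave packet spreads exactly as much as it would in the static lattice.

\section{Residual excitations on the optical superlattice}
\label{sec:floor}
It is natural to ask how closely an ideal pump can be approached without a force. We consider the situation of Ref.~\cite{Schouten2021}, namely non-interacting fermions which fill the lowest band of a one-dimensional lattice. Thus $N=1$, $K=D^2$ and $F=0$. If $P(k)$ is the projector onto $\varphi_0(k)$, the fraction of atoms left in higher bands is
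\begin{equation}
    n_{\rm ex}=\int_0^1dk\,\big\|[1-P(k)]U(k)\varphi_0(k)\big\|^2 .
\end{equation}
Let $B\geq1$. In Appendix~\ref{app:floor} it is shown that \emph{there is a constant $C_*$, depending only on the static lattice $V_0$ and on the number of harmonics $M$, such that every cycle with $|\Delta Q|\geq1/2$ has}
\begin{equation}
    n_{\rm ex}\geq\exp\big(-C_*\Lambda^{20}\big),\qquad \Lambda:=B(1+T).
    \label{eq:floor}
\end{equation}
The bound is uniform over all protocols, and it covers strong rapid cycles as well as slow ones. The idea is that a very small $n_{\rm ex}$ makes Eq.~(\ref{eq:ideal}) hold approximately on a large part of $\cC$. This is enough to repeat the argument of Section~\ref{sec:sumrule} for the winding number.

For comparison, take a slow cycle $V(x,t/T)$ which keeps the gap open, is constant near its ends and belongs to a Gevrey class in time. The exponential adiabatic estimates of Ref.~\cite{Nenciu1993} then give $n_{\rm ex}\leq Ce^{-cT^{p}}$, with $0<p<1$ set by the class. At a fixed $B$ which admits such a pump, the largest attainable value of $\ln(1/n_{\rm ex})$ therefore lies between two powers of $T$. We have not optimized the exponent $20$, and Eq.~(\ref{eq:floor}) does not exclude pumps which are very accurate by experimental standards.

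\section{Compensating force and harmonic potential}
\label{sec:trap}
The sum rule is attained by the transport protocol of Refs.~\cite{Masuda2010,Torrontegui2011}, which we recall here with the trap included. Let $d$ be the lattice constant, and choose any smooth $X(t)$ with $X(0)=\dot X(0)=\dot X(T)=0$ and $X(T)=d$. On the line, let each atom feel the potential
\begin{equation}
    V_0\big(x-X(t)\big)+\tfrac12\xi x^2-F(t)x,\qquad F=m\ddot X+\xi X .
    \label{eq:compensation}
\end{equation}
If $\Psi_0$ is the ground state for $X=F=0$, substitution shows that
\begin{equation}
    \Psi(t)=e^{im\dot X\sum_jx_j}\,\Psi_0(x_1-X,\dots,x_N-X)
\end{equation}
solves the Schr\"odinger equation up to a time-dependent global phase. At $t=T$ the cloud is the initial one translated by $d$. Its center of mass has thus moved by exactly one lattice constant, for any period, lattice depth, interaction and curvature $\xi$. For $\xi=0$, the same substitution on the ring gives an ideal pump with $\Delta Q=Nd/L$, in agreement with Eq.~(\ref{eq:sumrule}). Conversely, Eq.~(\ref{eq:rigidity}) shows that every ideal pump with this charge and period acts on the ground states $\varphi_0(k)$ exactly as this rigid translation does, up to a constant phase.

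\section{Conclusions}
We have studied rapid-cycle Thouless pumping in an optical lattice without a tight-binding approximation and without fixing a protocol. Firstly, it was shown that an excitation-free cycle obeys the sum rule (\ref{eq:sumrule}), at any filling and with interactions. An ideal pump of finite period is therefore impossible without a uniform force, while the force (\ref{eq:compensation}) produces one at every period.

Secondly, we showed that the obstruction is stable. Without a force, a pump in the lowest band leaves a density of excitations which is bounded from below by Eq.~(\ref{eq:floor}), uniformly over all protocols of given strength and duration.

Both results assume a finite number of lattice harmonics, and both concern the homogeneous system, in which a continuum of quasimomenta or twists has to be returned at once. They make no statement about a single twist or about a finite trapped cloud. The optimal exponent in Eq.~(\ref{eq:floor}), and a corresponding bound for interacting atoms, remain to be found.

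\appendix
\section{Analytic continuation in the quasimomentum}
\label{app:continuation}
Here we justify the continuations used in the main text. For $b\geq0$, let $\cH_b$ be the Hilbert space with norm $\|\varphi\|_b=\|e^{b|D|}\varphi\|$. The potential changes $D$ by at most $M$, so its norm on $\cH_b$ is at most $Be^{Mb}$. For $V=0$, the evolution from time $s$ to time $t$ multiplies the norm in the sector $D=n$ by $\exp[2\eta\int_s^t(n+N\kappa+Na)dt']$. The growth in $n$ is compensated if $b$ decreases at the rate $2|\eta|$. Summing the Dyson series in $V$ then gives, for $b\geq2|\eta|T$,
\begin{equation}
    \|U(k,t)\varphi\|_{b-2|\eta|t}\leq\exp\Big(Be^{Mb}t+2N|\eta|\int_0^t|\kappa+a|\,dt'\Big)\|\varphi\|_b .
    \label{eq:dyson}
\end{equation}
For $2|\eta|T<b$ each term is holomorphic in $k$ and the series converges locally uniformly. If $\varphi$ lies in every $\cH_b$, then $U(k,t)\varphi$ is therefore entire in $k$, and Eq.~(\ref{eq:Phi}) defines a trajectory.

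By Eq.~(\ref{eq:K}), $D$ is infinitesimally bounded relative to $K$. Hence $H_0(k)$ is an entire family of type (A) with compact resolvent \cite{Kato1995}. This is true on each $\cH_b$, since the weight commutes with $K$ and $D$, and $V_0$ is bounded. Wherever both exist, the resolvent on $\cH_b$ is the restriction of the resolvent on $\cH_0$, so the same holds for the Riesz projectors. These have finite rank and $\cH_b$ is dense in $\cH_0$. It follows that all eigenvectors lie in every $\cH_b$, and that the eigenvector of a simple eigenvalue can locally be chosen holomorphic with values in $\cH_b$.

Near any point $(k,E)$, the eigenvalues of $H_0(k)$ are the zeros of the characteristic polynomial of a finite matrix which is holomorphic in $k$ \cite{Kato1995}. The pairs $(k,E)$ with $E$ an eigenvalue of $H_0(k)$ thus form a closed analytic curve in $\C^2$. We define $\cC$ as the normalization of the irreducible component which contains the graph of $E_0$. It is a connected Riemann surface, and the map $(k,E):\cC\to\C^2$ is proper \cite{Chirka1989}. The eigenvalue is multiple exactly where the $E$-derivative of the local characteristic polynomial vanishes. On a connected surface this happens either everywhere or on a discrete set, and the first case is excluded because $E_0$ is simple.

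\section{Lower bound on the excitation density}
\label{app:floor}
We now derive Eq.~(\ref{eq:floor}). Let $N=1$, $K=D^2$ and $a=0$. We assume $n_{\rm ex}<\exp(-C_*\Lambda^{20})$ and show that $|\Delta Q|<1/2$ if $C_*$ is large enough. Adding a static interval before the cycle changes neither $\Delta Q$ nor $n_{\rm ex}$. We may therefore take $T$ larger than any given constant, at the cost of a constant factor in $\Lambda$. Set
\begin{equation}
    \delta=c_1\Lambda^{-4},\qquad R=\Lambda^4/c_1,
\end{equation}
where the small constant $c_1$ is fixed at the end, independently of $C_*$. The constants $C$ and $c$ depend only on $V_0$, $M$ and $c_1$. Those in Eqs.~(\ref{eq:hill1})--(\ref{eq:hill3}), and those from Eq.~(\ref{eq:boundary}) onwards, do not depend on $c_1$. A quantity is called \emph{negligible} if it is at most $\exp(-A\Lambda^8)$, where $A\to\infty$ as $C_*\to\infty$. Multiplication by $\exp(C\Lambda^8)$ preserves this property. The potential theory used below can be found in Ref.~\cite{Ransford1995}.

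\subsection{A strip around the real axis}
Since the first gap is open, $E_0(k)$, $P(k)$ and $\varphi_0(k)$ are holomorphic in a strip $|\eta|\leq s_0$. Here $\varphi_0$ can be chosen non-vanishing, normalized for real $k$, and such that $\varphi_0(k+1)=e^{-ix}\varphi_0(k)$ \cite{Kohn1959}. Take $T\geq1/s_0$ and write
\begin{equation}
    U\varphi_0=w_0\varphi_0+\chi,\qquad \chi=(1-P)U\varphi_0 .
\end{equation}
The functions $w_0$ and $\|\chi\|$ have period $1$. For $|\eta|\leq1/T$ and bounded $\kappa$, Eq.~(\ref{eq:dyson}) with $b=3$ gives $|w_0|+\|\chi\|_1\leq e^{C\Lambda}$. By the three-lines theorem, $\int_0^1\|\chi(\kappa+i\eta)\|^2d\kappa$ is logarithmically convex in $\eta$. It equals $n_{\rm ex}$ at $\eta=0$, so it is at most $e^{C\Lambda}n_{\rm ex}^{1/2}$ for $|\eta|\leq1/(2T)$. The mean value inequality and $\|D^2\chi\|^2\leq C\|\chi\|\,\|\chi\|_1$ now give
\begin{equation}
    \|\chi\|+\|D^2\chi\|\leq e^{C\Lambda}n_{\rm ex}^{1/8}\qquad\text{for }|\eta|\leq\frac1{4T}.
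    \label{eq:chi}
\end{equation}
In this strip, the trajectory
\begin{equation}
    \Phi(t)=e^{iE_0t}U(k,t)\varphi_0-\frac tT\,e^{iE_0T}\chi
    \label{eq:trial}
\end{equation}
leads from $\varphi_0$ to $\beta_0\varphi_0$, where $\beta_0=e^{iE_0T}w_0$, and its residual is at most $e^{C\Lambda}n_{\rm ex}^{1/8}$. Eq.~(\ref{eq:beta}) then shows that $|\beta_0|\geq e^{-\Lambda^2}$ for $0\leq\eta\leq1/(4T)$. Hence $\beta_0$ and $w_0$ have the same winding number $\nu$ over one period of each of these horizontal lines.

On the real axis $|w_0|^2=1-\|\chi\|^2$. Cauchy's estimate shows that $\partial_k\chi$ is negligible there and that $|\partial_kw_0|\leq e^{C\Lambda}$. Therefore
\begin{equation}
    \langle\varphi_0|U^\dagger\partial_kU|\varphi_0\rangle=\langle U\varphi_0|\partial_k(U\varphi_0)\rangle-\langle\varphi_0|\partial_k\varphi_0\rangle
\end{equation}
differs negligibly from $\partial_kw_0/w_0$. So $\Delta Q+\nu$ is negligible, and it remains to prove that $\nu=0$.

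\subsection{The complex energy plane}
Let $\Sigma\subset\mathbb{R}$ be the union of all bands of the static lattice, and let $\varrho(E)$ be the distance from $E$ to $\Sigma$. We use the Floquet theory of Hill's equation \cite{Magnus1966}. For $E\notin\Sigma$ there is, up to a factor, one Bloch solution $e^{ikx}\varphi(x)$ with $\eta>0$. Its quasimomentum obeys $\cos2\pi k=\Delta(E)$, where $\Delta$ is entire and maps $\Sigma$ into $[-1,1]$. The function $k(E)$ is locally holomorphic and defined modulo $1$. A change of branch conjugates all operators with the unitary $e^{-ix}$, so the scalar quantities defined below are single valued. In particular, $\eta(E)$ is a positive harmonic function on $\C\setminus\Sigma$, with $|\nabla\eta|=|k'|\leq2\eta/\varrho$. We need three estimates:
\begin{align}
    |E-k^2|&\leq C &&\text{for a suitable branch of }k,\label{eq:hill1}\\
    \eta^2&\leq C\varrho &&\text{if }\varrho\leq1,\label{eq:hill2}\\
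    \varrho&\leq C\eta\,(1+|E|)^{1/2}. &&\label{eq:hill3}
\end{align}
The first holds because $(D+k)^2$ is normal and $V_0$ is bounded. It implies that $\Delta$ is bounded for $\varrho\leq2$, so $\Delta'$ is bounded for $\varrho\leq1$. The second then follows because the distance from $\cos2\pi k$ to $[-1,1]$ is at least $\cosh2\pi\eta-1$. For the third, note that $H_0(\kappa)$ is self-adjoint with spectrum in $\Sigma$, and that $[H_0(\kappa)-E]\varphi=[\eta^2-2i\eta(D+\kappa)]\varphi$. The right hand side is estimated by Eqs.~(\ref{eq:range}) and (\ref{eq:hill1}).

We will work on the closures of the regions
\begin{equation}
    \Omega=\{\varrho>\delta,\ |E|<2R\},\qquad \Omega'=\{\varrho>2\delta,\ |E|<R\},
\end{equation}
where $c\delta/\sqrt R\leq\eta\leq2\sqrt R$. To control the normalization of $\varphi$, let $\mathsf M(E)$ be the monodromy matrix and let $z=e^{2\pi ik}$. For $v\in\C^2$, let $G(E)v$ be $e^{-ikx}$ times the solution whose Cauchy data at $x=0$ are $(\mathsf M-z^{-1})v$. The map $G(E)$ is locally holomorphic and has rank one, with range $\C\varphi$. By Gronwall's inequality, $\|\mathsf M\|\leq e^{CR}$, and the norm of a solution on one cell agrees with the norm of its Cauchy data within a factor $e^{CR}$. Since also $\|\mathsf M-z^{-1}\|\geq|z-z^{-1}|\geq\eta$, we have
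\begin{equation}
    \big|\ln\|G(E)\|\big|\leq CR\qquad\text{on }\overline\Omega .
    \label{eq:G}
\end{equation}

\subsection{The best approximate eigenvalue}
In this subsection, functions of time are given the norm $\|\Phi\|_*^2=\int_0^Te^{4B^2t^2}\|\Phi(t)\|^2dt$, and projectors, adjoints and operator norms refer to it. Let $\Phi$ be a trajectory which vanishes at both ends, and let $\cL_0$ be the operator (\ref{eq:L}) with $V=0$. On the $n$-th Fourier component $u_n$ of $e^{2B^2t^2}\Phi$, this operator acts as $i(\partial_t+ir_n-s_n)$, with $r_n$ real and $s_n=4B^2t+2\eta(n+\kappa)-\im E$. An integration by parts gives
\begin{equation}
    \int_0^T|\dot u_n+ir_nu_n-s_nu_n|^2dt\geq\int_0^T\big(s_n^2+4B^2\big)|u_n|^2dt .
\end{equation}
Summing over $n$ shows that $\|V\Phi\|_*\leq\frac12\|\cL_0\Phi\|_*$, so that $\|\cL_0\Phi\|_*\leq2\|\cL\Phi\|_*$. Together with $|\im E|\leq2\eta|\kappa|+C$ from Eq.~(\ref{eq:hill1}), this gives
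\begin{equation}
    B\|\Phi\|_*\leq\|\cL\Phi\|_*,\qquad \|(D+k)\Phi\|_*\leq C\big(\Lambda/\eta+\sqrt R\big)\|\cL\Phi\|_* .
    \label{eq:carleman}
\end{equation}

Let $\cR(E)$ be the closure of the set of these residuals $\cL\Phi$, and let $\Pi(E)$ be the orthogonal projector onto its complement. For normalized $\varphi$, define
\begin{equation}
    f_0=\cL\big[(1-t/T)\varphi\big],\qquad f_1=\cL\big[(t/T)\varphi\big],\qquad \bar f_j=\Pi f_j .
\end{equation}
Since $\cL\varphi=(V_0-V)\varphi$, each $f_j$ is obtained from $\varphi$ by an $E$-independent operator of norm at most $e^{C\Lambda^2}$. The infimum of the residual over all trajectories from $\varphi$ to $\beta\varphi$ is $\|\bar f_0+\beta\bar f_1\|_*$. Similarly, $\|\bar f_1\|_*$ is the infimum over trajectories from $0$ to $\varphi$, so Eq.~(\ref{eq:lowernorm}) gives $\|\bar f_1\|_*\geq\mu_0\geq e^{-C\Lambda^2}$. We define the optimal $\beta$ and a measure $S$ of its error by
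\begin{equation}
    \beta(E)=-\frac{\langle\bar f_1|\bar f_0\rangle_*}{\|\bar f_1\|_*^2},\qquad
    S(E)=\|\bar f_0\wedge\bar f_1\|_*=\|\bar f_1\|_*\,\|\bar f_0+\beta\bar f_1\|_* .
    \label{eq:S}
\end{equation}

To find the dependence on $E$, fix a point $E$ and write $\Pi=\Pi(E)$. For $E'$ near $E$, put
\begin{equation}
    Z(E')=[\cL(E')-\cL(E)]\,\cL(E)^{-1}(1-\Pi),\qquad W(E')=\Pi\,[1+Z(E')]^{-1}.
\end{equation}
By Eq.~(\ref{eq:carleman}), $Z$ is bounded and holomorphic, and $\cR(E')=(1+Z)\cR(E)$. In particular $\Pi(E')$ is smooth in $E'$. Since $\partial_E\cL=1-2k'(D+k)$, the number $\mu=\|Z'(E)\|$ satisfies
\begin{equation}
    \mu^2\leq C\big(1+R|k'|^2+\Lambda^2|k'|^2/\eta^2\big).
    \label{eq:mu}
\end{equation}
Because $Z\Pi=0$, the operator $W$ is the projector onto $\cR(E)^\perp$ along $\cR(E')$. Moreover $W-\Pi$ vanishes on the range of $\Pi$, so that
\begin{equation}
    \|W\|^2\leq1+\|W-\Pi\|^2\leq1+\mu^2|E'-E|^2+o(|E'-E|^2).
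    \label{eq:W}
\end{equation}
For any $f$ we have $Wf=W\Pi(E')f$ and $f-Wf\in\cR(E')$, and hence
\begin{equation}
    \|W\|^{-1}\|Wf\|_*\leq\|\Pi(E')f\|_*\leq\|Wf\|_* .
    \label{eq:quotient}
\end{equation}

Now choose a local holomorphic eigenvector $\tilde\varphi(E')$, and let $\hat f_j=Wf_j$ with $f_j$ built from $\tilde\varphi$. These are holomorphic functions of $E'$. We have
\begin{equation}
    \ln\big(S\|\tilde\varphi\|^2\big)\geq\ln\|\hat f_0\wedge\hat f_1\|_*-\ln\|W\|^2,
\end{equation}
with equality at $E'=E$. The first term on the right is subharmonic. By Eq.~(\ref{eq:W}), the left hand side therefore obeys the sub-mean inequality on small circles once we add any smooth $q$ with $\nabla^2q>4\mu^2$. By Eq.~(\ref{eq:mu}), one can take
\begin{equation}
    q=C\big(|E|^2+R\eta^2-\Lambda^2\ln\eta\big),\qquad |q|\leq C\Lambda^8\ \text{ on }\overline\Omega .
\end{equation}
Locally $G$ is the product of $\tilde\varphi$ and a holomorphic row vector, whose norm has a subharmonic logarithm. We conclude that the single valued function
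\begin{equation}
    \Theta=\ln S+2\ln\|G\|+q
    \label{eq:Theta}
\end{equation}
is subharmonic on $\Omega$.

Eqs.~(\ref{eq:W}) and (\ref{eq:quotient}) also show that $\beta(E')=-\langle\hat f_1|\hat f_0\rangle_*/\|\hat f_1\|_*^2+O(|E'-E|^2)$. At the point $E$, this gives
\begin{equation}
    \frac{\partial\beta}{\partial E^*}=-\frac{\langle\partial_{E'}\hat f_1|\hat f_0+\beta\hat f_1\rangle_*}{\|\hat f_1\|_*^2}.
\end{equation}
For $E\in\overline{\Omega'}$ we take $\tilde\varphi(E')=G(E')v/\|G(E)\|$, with $v$ a unit vector on which $G(E)$ attains its norm. Eq.~(\ref{eq:G}) and Cauchy's estimate on a disc of radius $\delta$ give $\|\tilde\varphi'(E)\|\leq e^{CR}$. As $\mu$ is bounded by a power of $R$, we obtain
\begin{equation}
    \Big|\frac{\partial\beta}{\partial E^*}\Big|\leq e^{CR}\,S\qquad\text{on }\overline{\Omega'}.
    \label{eq:dbar}
\end{equation}

\subsection{Propagation of smallness}
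On $\overline\Omega$ we have $\Theta\leq C\Lambda^8$. Let $I$ be a fixed closed interval in the interior of the lowest band. The segments $I\pm i\delta$ lie on the boundary of $\Omega$. For small $c_1$, they consist of points $E_0(k)$ with $0<\eta\leq1/(4T)$. There the trajectory (\ref{eq:trial}) gives the stronger bound $\Theta\leq C\Lambda^8+\frac18\ln n_{\rm ex}$. If $\omega(E)$ is the harmonic measure of these segments in $\Omega$, the two-constants theorem gives
\begin{equation}
    \Theta(E)\leq C\Lambda^8+\tfrac18\,\omega(E)\ln n_{\rm ex}.
    \label{eq:twoconstants}
\end{equation}

The region $\Omega$ contains the half-discs $\{\pm\im E>\delta,\ |E\mp i\delta|<3R/2\}$, whose diameters contain the segments. The Poisson kernel of a half-disc gives $\omega\geq c\delta/R^2$ whenever $|\im E|\geq2\delta$ and $|E|\leq R+2\delta$. Any other point of $\overline{\Omega'}$ reaches this set when it is moved by $2\delta$ away from the real axis. Along this move $\varrho$ does not decrease, so Harnack's inequality on discs of radius $\delta$ costs only a constant factor. Hence $\omega\geq c\Lambda^{-12}$ on $\overline{\Omega'}$. With $\ln n_{\rm ex}<-C_*\Lambda^{20}$, Eqs.~(\ref{eq:G}), (\ref{eq:Theta}) and (\ref{eq:twoconstants}) show that $S$ is negligible on $\overline{\Omega'}$.

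\subsection{The winding number}
At every point of $\overline{\Omega'}$ there is now a trajectory from $\varphi$ to $\beta\varphi$ with negligible residual. For large $C_*$, Eq.~(\ref{eq:beta}) therefore holds with $\vartheta=\sqrt{c_1}$. In particular $|\beta|\geq e^{-\Lambda^2}$, and $\beta^{-1}\partial\beta/\partial E^*$ is negligible by Eq.~(\ref{eq:dbar}). Let $\zeta$ be the Cauchy transform of this function over $\Omega'$. It is continuous, single valued and negligible, and $\beta e^{-\zeta}$ is holomorphic without zeros in $\Omega'$. By Eqs.~(\ref{eq:beta}) and (\ref{eq:hill2}), the harmonic function $h=\ln|\beta e^{-\zeta}|$ satisfies
\begin{equation}
    |h|\leq C\sqrt{c_1}\quad\text{where }\varrho=2\delta,\qquad |h|\leq\Lambda^2\quad\text{where }|E|=R .
    \label{eq:boundary}
\end{equation}
Eq.~(\ref{eq:hill1}) gives $\re E+2\eta^2+C\geq|E|$. Since $\eta\leq2\sqrt R$, the harmonic function $(\re E+4\sqrt R\,\eta+C)/R$ is then at least $|E|/R$ on $\overline{\Omega'}$. The maximum principle gives
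\begin{equation}
    |h|\leq C\sqrt{c_1}+\Lambda^2\,\frac{\re E+4\sqrt R\,\eta+C}{R}\qquad\text{on }\Omega' .
    \label{eq:hbound}
\end{equation}

Consider the points $E=E_0(k)$ with $1/(4T)\leq\eta\leq s_0$. They form a bounded set, which lies in $\Omega'$ for small $c_1$ by Eq.~(\ref{eq:hill2}). Since $\Lambda^2/\sqrt R=\sqrt{c_1}$, Eq.~(\ref{eq:hbound}) gives $|h|\leq C\sqrt{c_1}$ on this set. As a function of $k$ in this strip, $\beta e^{-\zeta}$ is holomorphic, periodic and free of zeros. On the line $\eta=1/(4T)$, the optimality of $\beta$ gives
\begin{equation}
    |\beta-\beta_0|\,\|\bar f_1\|_*\leq2\|\bar f_0+\beta_0\bar f_1\|_*,
\end{equation}
which is negligible by Eq.~(\ref{eq:trial}). As $|\beta_0|\geq e^{-\Lambda^2}$, the winding number of $\beta e^{-\zeta}$ equals $\nu$. The average of $h$ over $\kappa$ is therefore a linear function of $\eta$ with slope $-2\pi\nu$. The strip has width at least $3s_0/4$, so that
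\begin{equation}
    \tfrac32\pi s_0|\nu|\leq C\sqrt{c_1}.
\end{equation}
Choosing $c_1$ small enough, depending only on $V_0$ and $M$, forces the integer $\nu$ to vanish. Then $\Delta Q$ is negligible, which completes the derivation of Eq.~(\ref{eq:floor}).

\end{document}
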